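\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\textbf{A Planck Bound and the Second Law for Thermal D$p$-branes with Arbitrary Tachyon and Gauge Profiles}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{.5cm}

\begin{abstract}
We study the entropy of a thermal D$p$-brane in the boundary state formalism and thermo field dynamics, without assuming a quadratic tachyon or a constant field strength. For every boundary state which is unitary in the open string channel, we prove that the mean occupation of the $n$-th closed string oscillator in $e^{-\epsilon H}|\mathcal B\rangle$ is at most $1/(e^{4\epsilon n}-1)$. Flat branes attain this bound. It follows that the thermo field entropy and the von Neumann entropy of the left-movers are finite, and are maximal on flat branes. Hence the second law holds, at every temperature, for every tachyon condensation which ends on a flat brane. For the quadratic profile with tangential dynamics we obtain both entropies explicitly, and we show that a partial condensation can lower them.
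\end{abstract}

\newpage

\section{Introduction}
\label{100}

A D$p$-brane can be represented by a closed string state, which records the fields on its worldvolume \cite{CLNY}. This state is known explicitly when the boundary action is quadratic. For a general tachyon profile or gauge potential the boundary theory is interacting, and no such expression is available.

Temperature was introduced into boundary states by Vancea and collaborators \cite{V,AGV1,AGV2}, by means of thermo field dynamics (TFD) \cite{TU}. They defined the entropy of a brane as the expectation value of the TFD entropy operator. The expression found in Ref.~\cite{AGV1} diverges at low temperature and behaves as $\ln(-1)$ at high temperature. A related quantity at zero temperature is the left-right entanglement entropy (LREE) \cite{PQ}.

An open string tachyon drives a brane towards a lower dimensional one \cite{Sen,KMM}, and one may ask whether the entropy grows in this process. Daniali \cite{D} computed the TFD entropy for a quadratic tachyon, a constant field strength and tangential dynamics. He proposed a criterion for the second law when one direction condenses. Teymourtashlou and Kamani \cite{TK} asked the same question for the LREE, and found conditions on the parameters. These works rely on the Gaussian form of the state. Moreover, the state in Ref.~\cite{D} is not normalized, and the resulting entropy has the two singular limits mentioned above.

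In this paper we remove the Gaussian restriction. Our main result is that, in the normalized state proportional to $e^{-\epsilon H}|\mathcal B\rangle$, every oscillator obeys
\begin{equation}\label{main}
\langle A_n^{\mu\dagger}A_n^\mu\rangle\le\frac{1}{e^{4\epsilon n}-1}\qquad(\text{no sum on }\mu),
\end{equation}
whatever the unitary boundary interaction may be. Equality holds for a flat brane of any dimension with any constant field strength. This gives the exact maximum of the entropy over all unitary branes, and a second law with no condition on the temperature or on the initial profile.

The closest precedent we know for Eq.~\eqref{main} is the work of Lambrecht, Jaekel and Reynaud \cite{LJR}. They used the positivity of an impedance to show that \emph{linear} passive mirrors attract no more strongly than perfect ones. We borrow this use of positive real functions. An interacting brane is not described by a linear reflection amplitude, so we construct a substitute from a current correlator. Reflection positivity has also been used to fix the sign of Casimir forces \cite{Bachas}, to prove the $g$-theorem \cite{FK} and, recently, to bound the boundary entropy from below \cite{Kusuki}. Those results concern the partition function rather than individual oscillators.

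The plan is the following. Sec.~\ref{200} describes the boundary states under consideration. In Sec.~\ref{300} we reduce the entropy to occupation numbers, prove Eq.~\eqref{main}, and extend it to worldsheet fermions. Sec.~\ref{400} treats the tachyon condensation and the second law. Our conclusions are in Sec.~\ref{500}.

\section{The boundary state}
\label{200}

We work in the light-cone gauge, with $D=d-2$ transverse coordinates $X^\mu$ and $\alpha'=2$. The worldsheet is Euclidean and $\sigma\sim\sigma+2\pi$. The left- and right-moving oscillators $A^\mu_n=\alpha^\mu_n/\sqrt n$ and $B^\mu_n=\bar\alpha^\mu_n/\sqrt n$, $n\geq1$, are canonically normalized. We write
\begin{equation}
L_0=\tfrac12\alpha_0^2+\sum_{n\ge1}nA_n^\dagger\cdot A_n,\qquad
\bar L_0=\tfrac12\bar\alpha_0^2+\sum_{n\ge1}nB_n^\dagger\cdot B_n,\qquad H=L_0+\bar L_0 .
\end{equation}
The zero modes are self-adjoint, and commute with each other and with the oscillators.

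A boundary state has infinite norm. As in Refs.~\cite{PQ,TK}, we therefore use $|\mathcal B_\epsilon\rangle=e^{-\epsilon H}|\mathcal B\rangle$. The symbol $\langle\cdot\rangle$ denotes the \emph{normalized} expectation value in this vector, and
\begin{equation}
N_n^\mu=\langle A_n^{\mu\dagger}A_n^\mu\rangle,\qquad \bar N_n^\mu=\langle B_n^{\mu\dagger}B_n^\mu\rangle .
\end{equation}

Consider the chiral current
$j^\mu=\frac12(\partial_\tau-i\partial_\sigma)X^\mu=-i\sum_n\alpha_n^\mu e^{-n(\tau+i\sigma)}$.
In a state which is invariant under translations of $\sigma$, only the products $\alpha_n\alpha_{-n}$ contribute to its two-point function. At separated points $\sum_{n\ge1}ne^{-in\sigma}=-1/(4\sin^2\frac\sigma2)$. Thus, for $0<\sigma<2\pi$,
\begin{equation}\label{G}
G^\mu(\sigma)\equiv\langle j^\mu(\sigma)j^\mu(0)\rangle
=\frac1{4\sin^2\frac\sigma2}-\langle(\alpha_0^\mu)^2\rangle-2\sum_{n\ge1}nN^\mu_n\cos n\sigma .
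\end{equation}
The function $\bar G^\mu$ is defined in the same way for the right-movers.

A \emph{unitary boundary state of thickness} $\delta\ge0$ is a family of nonzero normalizable vectors $|\mathcal B_\epsilon\rangle$, $\epsilon>\delta$, with three properties:
\begin{itemize}
\item[(B1)] $|\mathcal B_{\epsilon+t}\rangle=e^{-tH}|\mathcal B_\epsilon\rangle$ for $t\geq0$.
\item[(B2)] $(L_0-\bar L_0)|\mathcal B_\epsilon\rangle=0$.
\item[(B3)] Each of the functions $G=G^\mu,\bar G^\mu$ satisfies $\sum_{a,b}\bar c_ac_b\,G(\sigma_a+\sigma_b)\ge0$, for all finite sets of points $\sigma_a\in(0,\pi)$ and numbers $c_a\in\mathbb C$.
\end{itemize}
By (B1) all moments of $H$ are finite, so the series in Eq.~\eqref{G} converges uniformly. Property (B2) is level matching. Property (B3) is unitarity of the open string channel, where $\sigma$ is the Euclidean time and $j^\mu$ is Hermitian. It holds whenever
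\[
G(\sigma)\propto{\rm Tr}\big(e^{-(2\pi-\sigma)H_{\rm open}}\,j\,e^{-\sigma H_{\rm open}}\,j\big)
\]
with a self-adjoint $H_{\rm open}$. Conformal invariance is not required. A local unitary boundary theory, in the usual sense \cite{FK}, has $\delta=0$. We allow $\delta>0$ in order to include a cutoff.

\subsection{Arbitrary tachyon and gauge profiles}

Let $T$ be a continuous function on the worldvolume $\mathbb R^p$ which is bounded below. Let $\mathcal A_\alpha$ be a smooth real gauge potential, into which a constant Kalb-Ramond field is absorbed. Let $\Gamma$ be a closed group of translations which preserve $T$ and $d\mathcal A$. The center of mass ranges over $\mathbb R^p/\Gamma$, so that infinite volume factors are divided out. We assume that $e^{-2\pi T}$ is integrable on this quotient.

Choose a real smooth function $\chi$, supported in $(0,\delta)$, with unit integral. Put
\begin{equation}\label{W}
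Y(\sigma)=\int d\tau\,\chi(\tau)X(\tau,\sigma),\qquad
W=\exp\Big(-\oint T(Y)\,d\sigma+i\oint\mathcal A_\alpha(Y)\,dY^\alpha\Big).
\end{equation}
The Fourier coefficients of $Y$ have variances proportional to $n^{-2}(1+O(n^{-2}))$. Its law is therefore equivalent to that of a Brownian loop, and the line integral exists in the Stratonovich (midpoint) sense. Define $|\mathcal B_\epsilon\rangle$ by the free path integral over $0\le\tau\le\epsilon$, with the D$p$-brane boundary conditions at $\tau=0$ and with $W$ inserted.

\begin{proposition}\label{P1}
For all such $T$ and $\mathcal A$, this is a unitary boundary state of thickness $\delta$.
\end{proposition}

\begin{proof}
The sewing property of the free path integral gives (B1). The invariance of $W$ under translations of $\sigma$ gives (B2).

Sewing the ket to the bra expresses the squared norm $\mathcal Z$ and the correlators as free path integrals on $0\le\tau\le2\epsilon$. The weight is $W\overline{W'}$, where $W'$ is built at the other end. Now $|W'|$ is bounded, and Jensen's inequality gives $|W|\le\frac1{2\pi}\oint e^{-2\pi T(Y)}d\sigma$. Integration over the center of mass shows that $\mathcal Z<\infty$.

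For (B3) we use the standard reflection argument \cite{GJ}. Let $\Theta$ be the reflection $\sigma\to-\sigma$ combined with complex conjugation. The variable $Y(\sigma)$ involves the field only at the same $\sigma$, and the line integral is odd under reversal of the path. Hence $W\overline{W'}=w\,\Theta w$, where $w$ is the factor coming from $0\le\sigma\le\pi$. Also $\Theta j(\sigma)=j(-\sigma)$ on the middle circle.

Put $f=w\sum_ac_aj(\sigma_a)$. Each current may be averaged over a small disc without changing the correlators, since it is holomorphic away from the other insertions. Fix the field on the segments $\sigma=0$ and $\sigma=\pi$, and call these data $\phi$. By the Markov property, the two halves of the cylinder are then independent, and their laws are mirror images. Therefore
\[
\sum_{a,b}\bar c_ac_b\,G(\sigma_a+\sigma_b)=\frac1{\mathcal Z}\int d\mu(\phi)\,\big|\mathbb E(f\,|\,\phi)\big|^2\ge0 ,
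\]
where $d\mu$ is the free measure of $\phi$. The same decomposition, with $f=w$, identifies $\mathcal Z$ with the squared norm of the kernel of the open string propagator. Thus $\mathcal Z>0$. The right-movers are treated in the same way.
\end{proof}

To remove the cutoff one lets $\delta\to0$, with $T$ and $\mathcal A$ depending on $\delta$ through counterterms. If the normalized vectors converge in norm, we call the result a \emph{continuum limit}. Our bounds will be independent of $T$ and $\mathcal A$, so they hold for every such limit. We shall not need to decide which profiles possess one. By a \emph{unitary brane} we mean a unitary boundary state of zero thickness, or a continuum limit.

\subsection{The quadratic profile}
\label{202}

The state of Ref.~\cite{D} has a quadratic tachyon with a symmetric matrix $U$, a constant field strength $\mathcal F$, and an antisymmetric angular velocity $\omega$. We take $U\ge0$. With $\Lambda=1+4\omega$, the oscillator part of $|\mathcal B_\epsilon\rangle$ is
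\begin{gather}
\exp\Big(-\sum_{n\geq1}e^{-2\epsilon n}A_n^\dagger\cdot\Omega_n\cdot B_n^\dagger\Big)|0\rangle,\qquad \Omega_n=\Delta_n\oplus(-1_{D-p}),\label{gauss}\\
\Delta_n=(\Lambda-\mathcal F+U/n)^{-1}(\Lambda+\mathcal F-U/n).\nonumber
\end{gather}
We have replaced the Lorentzian combination $iU/2$ of Ref.~\cite{D} by $U$. This corresponds to the Euclidean weight $e^{-\oint T}$, which generates the condensation \cite{KMM}.

The boundary state equations are compatible only if $\Lambda U=U\Lambda^T$ and $\Lambda\mathcal F=\mathcal F\Lambda^T$ \cite{TK}. In an eigenbasis of $U$ the first condition reads $(u_\alpha+u_\beta)\omega_{\alpha\beta}=0$. Since $u_\alpha\ge0$, it implies $\omega U=0$, and so $\Lambda^{-1}U=U$. The second condition says that $F\equiv\Lambda^{-1}\mathcal F$ is antisymmetric. The tangential dynamics thus only redefines the field strength:
\begin{equation}\label{Delta}
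\Delta_n=2Q_n^{-1}-1,\qquad Q_n=1-F+U/n .
\end{equation}

For $U=0$ the matrix $\Omega_n$ is orthogonal and independent of $n$. We call any state with such an oscillator factor a \emph{flat brane}. This includes every dimension $p$, every constant field strength, and stacks of parallel copies.

\section{The entropy}
\label{300}

Set $k_B=1$, let $\beta$ be the inverse temperature, and let the $n$-th mode have frequency $n$. Following Refs.~\cite{AGV2,D}, the thermal brane is
\begin{gather}
|\mathcal B(\beta)\rangle\rangle=e^{-i\mathcal G}\,|\mathcal B_\epsilon\rangle\otimes\widetilde{|\mathcal B_\epsilon\rangle},\\
\mathcal G=-i\sum_{n\geq1}\theta_n\big(A_n\cdot\tilde A_n+B_n\cdot\tilde B_n-{\rm h.c.}\big),\nonumber
\end{gather}
where both factors are normalized. We abbreviate
\[
v_n^2=\sinh^2\theta_n=\frac1{e^{\beta n}-1},\qquad \gamma_n=1+2v_n^2=\coth\frac{\beta n}2 .
\]

We have $e^{i\mathcal G}A_ne^{-i\mathcal G}=\cosh\theta_nA_n+\sinh\theta_n\tilde A_n^\dagger$, and (B2) gives $\langle A_n\rangle=0$. The mean occupation of a physical oscillator in the thermal brane is therefore
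\begin{equation}\label{M}
M_n^\mu=(1+v_n^2)N_n^\mu+v_n^2(N_n^\mu+1)=v_n^2+\gamma_nN_n^\mu .
\end{equation}

The entropy operator of Ref.~\cite{TU} is the sum, over all physical oscillators $a$, of
\[
aa^\dagger\ln\cosh^2\theta_n-a^\dagger a\ln\sinh^2\theta_n=\ln(1+v_n^2)+\beta n\,a^\dagger a .
\]
(Ref.~\cite{D} uses the opposite overall sign.) Let $h(x)=(1+x)\ln(1+x)-x\ln x$. By Eq.~\eqref{M}, the TFD entropy is
\begin{equation}\label{S}
\mathcal S=\mathcal S_0+\beta\sum_{n\ge1}n\gamma_n\sum_\mu\big(N_n^\mu+\bar N_n^\mu\big),\qquad
\mathcal S_0=2D\sum_{n\ge1}h(v_n^2).
\end{equation}
A decomposition of this form appears for flat branes in Ref.~\cite{AGV2}, with unnormalized sums in place of $N_n^\mu$.

We also consider the von Neumann entropy $\mathcal S_L$ of the physical left-moving oscillators in $|\mathcal B(\beta)\rangle\rangle$. At $\beta=\infty$ it is the oscillator LREE. Both entropies will be controlled by the occupation numbers.

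\subsection{The Planck bound}

\begin{theorem}\label{T1}
Consider a unitary boundary state of thickness $\delta$, and put $b=4(\epsilon-\delta)$. Then, for all $n\geq 1$ and all $\mu$,
\begin{equation}\label{planck}
N_n^\mu\le N_n^*\equiv\frac1{e^{bn}-1}.
\end{equation}
For fixed $\mu$, equality for one $n$ implies equality for all $n$. The same statements hold for $\bar N_n^\mu$. Continuum limits obey Eq.~\eqref{planck} with $b=4\epsilon$.
\end{theorem}

The proof uses two classical facts. The first is Widder's theorem \cite{Widder}: if $G$ is continuous on $(0,2\pi)$ and satisfies (B3), then $G(\sigma)=\int_{\mathbb R}e^{-\sigma E}dm(E)$ for a positive measure $m$. The second is a discrete Phragm\'en-Lindel\"of principle, which goes back to Phragm\'en and Mikusi\'nski (see Ref.~\cite{KMP}). We prove the version we need.

\begin{lemma}
Let $R$ be analytic in ${\rm Re}\,s>0$, with $|R|\le1$. Fix $b>0$ and $\kappa\ge0$. Suppose that for every $a<b$ one has $R(n+\kappa)=O(e^{-an})$ as the integer $n$ tends to infinity. Then $|R(s)|\le e^{-b\,{\rm Re}\,s}$ in the whole half-plane.
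\end{lemma}

\begin{proof}
The continuous function
\[
\varphi(t)=\frac1{2\pi i}\int_{{\rm Re}\,s=x}\frac{R(s)e^{st}}{(1+s)^2}\,ds
\]
does not depend on $x>0$, and $|\varphi(t)|\le e^{xt}/2$. The limits $x\to0$ and $x\to\infty$ show that $|\varphi|\le\frac12$, and that $\varphi(t)=0$ for $t<0$. By Fourier inversion,
\begin{equation}\label{lap}
\frac{R(s)}{(1+s)^{2}}=\int_0^\infty\varphi(t)e^{-st}dt .
\end{equation}

Take $0<t_0<a<b$ and an integer $k\ge1$. Expanding the outer exponential, we obtain
\[
\int_0^\infty\varphi(t)e^{-\kappa t}\Big[1-\exp\big(-e^{k(t_0-t)}\big)\Big]dt
=\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}\,\frac{e^{lkt_0}R(lk+\kappa)}{(1+lk+\kappa)^2}.
\]
The right-hand side is at most $C[\exp(e^{-k(a-t_0)})-1]$ in modulus, so it vanishes as $k\to\infty$. The bracket on the left lies between $0$ and $\min(1,e^{t_0-t})$. By dominated convergence the left-hand side tends to $\int_0^{t_0}\varphi(t)e^{-\kappa t}dt$. Since $t_0<b$ is arbitrary, $\varphi=0$ on $[0,b]$.

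Eq.~\eqref{lap} now gives $|e^{bs}R(s)|\le|1+s|^2/(2\,{\rm Re}\,s)$. Thus $e^{bs}R(s)$ grows at most polynomially in ${\rm Re}\,s\ge\eta>0$. On the edge of this half-plane it is bounded by $e^{b\eta}$. The Phragm\'en-Lindel\"of theorem extends this bound to the interior, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\mu$ and drop it from the notation.

\emph{Step 1: level matching fixes the rate of decay.}
The operators $\hat N=A_n^\dagger A_n$, $L_0$ and $\bar L_0$ commute. On the level matched subspace $H=2L_0\ge2n\hat N$. Since $\hat N$ has integer eigenvalues, on this subspace
\[
\hat N\le\frac H{2n}\,\mathbf 1_{\{H\ge2n\}} .
\]
For $0<t<\epsilon-\delta$, property (B1) then gives
\[
\langle\mathcal B_\epsilon|\hat N|\mathcal B_\epsilon\rangle\le\frac{e^{-4tn}}{2n}\,\langle\mathcal B_{\epsilon-t}|H|\mathcal B_{\epsilon-t}\rangle .
\]
The last matrix element is finite and independent of $n$. Hence
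\begin{equation}\label{decay}
N_n=O(e^{-an})\qquad\text{for every }a<b .
\end{equation}

\emph{Step 2: unitarity gives an analytic interpolation.}
Eq.~\eqref{G} shows that $G(2\pi-\sigma)=G(\sigma)$. Symmetrizing Widder's representation, we get
\[
G(\sigma)=\int_{\mathbb R}e^{-\pi E}\cosh[(\pi-\sigma)E]\,dm(E).
\]
After multiplying $m$ by a positive function, we can write this as
\begin{equation}\label{spec}
G(\sigma)=\int_{\mathbb R}K_E(\sigma)\,d\nu(E),\qquad K_E(\sigma)=\frac{E\cosh[(\pi-\sigma)E]}{2\sinh\pi E},
\end{equation}
where $\nu\geq0$ and $K_0=1/2\pi$.

Multiply Eqs.~\eqref{G} and \eqref{spec} by $1-\cos n\sigma$, and integrate over $(0,2\pi)$. In Eq.~\eqref{spec} the integrand is nonnegative, so the two integrations may be interchanged. The required integrals are
\[
\int_0^{2\pi}K_E(\sigma)(1-\cos n\sigma)\,d\sigma=\frac{n^2}{n^2+E^2},\qquad
\int_0^{2\pi}\frac{1-\cos n\sigma}{4\sin^2\frac\sigma2}\,d\sigma=\pi n .
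\]
They yield the sum rule
\begin{equation}\label{sum}
\int_{\mathbb R}\frac{n^2\,d\nu(E)}{n^2+E^2}=\pi n-2\pi\langle\alpha_0^2\rangle+2\pi nN_n .
\end{equation}
In particular $\int d\nu/(1+E^2)<\infty$. Therefore
\begin{equation}\label{Z}
Z(s)=\frac{2\langle\alpha_0^2\rangle}{s}+\frac1{2\pi}\int_{\mathbb R}\Big(\frac1{s+iE}+\frac1{s-iE}\Big)d\nu(E)
\end{equation}
is analytic for ${\rm Re}\,s>0$. Because $\langle\alpha_0^2\rangle\ge0$, every term has a nonnegative real part there. Eq.~\eqref{sum} states that
\[
Z(n)=1+2N_n,\qquad n=1,2,\dots
\]

\emph{Step 3: the bound.}
The function $R=(Z-1)/(Z+1)$ is analytic in the right half-plane and satisfies
\[
|R|\le1,\qquad R(n)=\frac{N_n}{1+N_n}.
\]
By Eq.~\eqref{decay} the Lemma applies with $\kappa=0$. It gives $N_n/(1+N_n)\le e^{-bn}$, which is Eq.~\eqref{planck}. If equality holds for some $n$, then $e^{bs}R(s)$ attains its maximal modulus at an interior point. It is then identically $1$, and equality holds for all $n$.

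The proof for the right-movers is identical. Finally, $\hat N$ is the increasing limit of the bounded operators $\min(\hat N,k)$. Its expectation value is thus lower semicontinuous under norm convergence, and the bound passes to continuum limits.
\end{proof}

The function $R$ replaces the product of the reflection amplitudes of two linear mirrors. The factor $e^{-4\epsilon s}$ is the delay of a round trip along an open string of length $2\epsilon$.

\subsection{The maximal entropy}

\begin{theorem}\label{T2}
Every unitary boundary state and every continuum limit satisfies
\begin{align}
\mathcal S_0\le\mathcal S&\le\mathcal S^*\equiv\mathcal S_0+2D\beta\sum_{n\ge1}n\gamma_nN_n^*, && 0<\beta<\infty,\label{Smax}\\
\mathcal S_L&\le\mathcal S_L^*\equiv D\sum_{n\ge1}h\big(v_n^2+\gamma_nN_n^*\big), && 0<\beta\le\infty.\label{SLmax}
\end{align}
Both upper bounds are strict if some $N_n^\mu<N_n^*$. For $b=4\epsilon$ both are attained by every flat brane.
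\end{theorem}

\begin{proof}
Eq.~\eqref{Smax} follows from Eq.~\eqref{S} and Theorem \ref{T1}.

For Eq.~\eqref{SLmax}, let $\rho$ be the reduced density matrix of the physical left-moving oscillators. Let $\rho^*$ be the product of the one-oscillator Gibbs states with mean occupations $M_n^*=v_n^2+\gamma_nN_n^*$. It is a density matrix because $\sum_nM_n^*<\infty$, and its entropy is $\mathcal S_L^*$. Positivity of the relative entropy and Eq.~\eqref{M} give
\[
\mathcal S_L\le-{\rm Tr}\,\rho\ln\rho^*=\mathcal S_L^*-\sum_{n,\mu}\gamma_n\big(N_n^*-N_n^\mu\big)\ln\Big(1+\frac1{M_n^*}\Big).
\]
Each term of the last sum is nonnegative by Theorem \ref{T1}.

For a flat brane, an orthogonal rotation of the $B_n$ turns Eq.~\eqref{gauss} into a product of the pair states $\sum_ke^{-2\epsilon nk}|k,k\rangle$. Each chirality is then in a Gibbs state with occupations $N_n^*$. After the Bogoliubov transformation, each physical left-moving oscillator is Gaussian and phase invariant, and different oscillators are uncorrelated. Hence $\rho=\rho^*$.
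\end{proof}

This also explains the singular limits of Refs.~\cite{AGV1,D}. The entropy \eqref{S} is real, positive and finite at every finite nonzero temperature. As $\beta\to0$ the second term of Eq.~\eqref{S} stays bounded, and $\mathcal S\sim2\pi^2D/(3\beta)$. No $\ln(-1)$ occurs.

As $\beta\to\infty$, $\mathcal S$ grows as $\beta$ times the oscillator energy of the brane. The reason is that the entropy operator is minus the logarithm of the Gibbs state of the free oscillators. Its expectation value therefore includes the relative entropy of the brane with respect to that state. In contrast, $\mathcal S_L$ stays bounded as $\beta\to\infty$.

\subsection{Worldsheet fermions}

The argument extends to the NS-NS sector of the superstring. Include in $L_0$ the modes $\psi_r^\mu$, $r\in\mathbb Z+\frac12$, and put $f_r=\langle\psi^\mu_{-r}\psi^\mu_r\rangle$ for $r>0$ and fixed $\mu$. We take the single spin structure for which the cylinder is an ordinary trace over open strings; GSO-projected sums are not covered. Accordingly, we assume (B1)--(B3), and we require (B3) also for
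\[
G_F(\sigma)=i\langle\psi^\mu(\sigma)\psi^\mu(0)\rangle=\frac1{2\sin\frac\sigma2}-2\sum_{r>0}f_r\sin r\sigma
\]
and its right-moving counterpart.

The bosonic bound is unchanged, and Step 1 gives $f_r=O(e^{-ar})$ for every $a<b$. Since $G_F(2\pi-\sigma)=G_F(\sigma)$, Widder's theorem gives
\[
G_F(\sigma)=\int_{\mathbb R}\frac{\cosh[(\pi-\sigma)E]}{2\cosh\pi E}\,d\nu(E),\qquad\nu\ge0 .
\]
Integrate this against $\sin r\sigma$. The interchange of integrals is allowed because $|\sin r\sigma|\le2r\sin\frac\sigma2$. The result is
\[
Z(r)=1-2f_r,\qquad\text{where}\quad Z(s)=\frac1\pi\int_{\mathbb R}\frac{s\,d\nu(E)}{s^2+E^2}.
\]
Now $R=(1-Z)/(1+Z)$ satisfies $|R|\le1$ and $R(r)=f_r/(1-f_r)$. The Lemma with $\kappa=\frac12$ yields the Fermi-Dirac bound
\begin{equation}\label{fermi}
f_r\le\frac1{e^{br}+1},
\end{equation}
which flat branes attain for $\delta=0$.

The analogue of Eq.~\eqref{M} is $M_r=(e^{\beta r}+1)^{-1}+f_r\tanh(\beta r/2)$. It increases with $f_r$, and it stays below $\frac12$ by Eq.~\eqref{fermi}. In the proof of Theorem \ref{T2}, the factor $\ln(1+1/M_n^*)$ is replaced by $\ln(1/M_r^*-1)>0$. Thus both entropies are again maximal on flat branes.

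\section{The entropy under tachyon condensation}
\label{400}

From now on $b=4\epsilon$. We first evaluate the entropies of the quadratic profile. Eq.~\eqref{Delta} gives
\begin{equation}\label{contr}
1-\Delta_n\Delta_n^T=\frac4n\,Q_n^{-1}\,U\,(Q_n^{-1})^T\ge0 .
\end{equation}
Hence the singular values $s_{n,j}$ of $\Omega_n$, $j=1,\dots,D$, lie in $[0,1]$. They are all equal to $1$ if and only if $U=0$.

The singular value decomposition splits Eq.~\eqref{gauss} into independent pairs of oscillators, with mean occupations
\begin{equation}\label{Nq}
N_{n,j}=\frac{s_{n,j}^2}{e^{4\epsilon n}-s_{n,j}^2}\le N_n^* .
\end{equation}
This verifies the Planck bound directly in the Gaussian case. As for the flat brane, the left-movers of different pairs are in independent Gibbs states. Therefore
\begin{equation}\label{Sq}
\mathcal S=\mathcal S_0+2\beta\sum_{n,j}n\gamma_nN_{n,j},\qquad
\mathcal S_L=\sum_{n,j}h\big(v_n^2+\gamma_nN_{n,j}\big).
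\end{equation}

These formulas replace the entropy of Ref.~\cite{D}. That expression contains $\det(1-\Omega_n^\dagger\Omega_n)^{-2}$, which is infinite whenever a singular value equals $1$. It also contains the normalization factor of the state, which is the origin of its growth as $U_{pp}^2$ under condensation. Both factors cancel in a normalized expectation value. If the Lorentzian factor $i$ is kept in front of $U$, then $\Omega_n$ is unitary, and neither entropy depends on the tachyon at all.

For a \emph{complete} condensation we replace $U$ by $\lambda U$ and let $\lambda\to\infty$. Let $F_0$ be the restriction of the two-form $F$ to $\ker U$. Block inversion of $Q_n$ gives
\begin{equation}\label{limit}
\Delta_n\longrightarrow(1-F_0)^{-1}(1+F_0)\oplus(-1).
\end{equation}
This is a flat brane extended along $\ker U$. By Eq.~\eqref{Nq} and dominated convergence, the entropies tend to $\mathcal S^*$ and $\mathcal S_L^*$.

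For the \emph{partial} condensation of Ref.~\cite{D}, only $U_{pp}$ tends to infinity. Then
\begin{equation}\label{partial}
\Delta_n\longrightarrow\big(2(Q_n^{[p-1]})^{-1}-1\big)\oplus(-1),
\end{equation}
where $Q_n^{[p-1]}$ is $Q_n$ without its last row and column. This brane is flat only if no tachyon remains on it.

\subsection{The second law of thermodynamics}
\label{401}

As in Ref.~\cite{D}, we compare the brane carrying the tachyon with the brane left after the condensation. The values of $\beta$ and $\epsilon$ are the same for both.

\begin{theorem}\label{T3}
Let the initial state be any unitary brane, and let the final state be any flat brane. Then, for all $0<\beta<\infty$ and $\epsilon>0$,
\begin{equation}\label{second}
\Delta\mathcal S=\beta\sum_{n,\mu}n\gamma_n\big(2N_n^*-N_n^\mu-\bar N_n^\mu\big)\ge0,\qquad \Delta\mathcal S_L\ge0 .
\end{equation}
The second inequality also holds at zero temperature. For a unitary boundary state of zero thickness, $\Delta\mathcal S=0$ if and only if $N_1^\mu=\bar N_1^\mu=N_1^*$ for all $\mu$.

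For the complete condensation of a quadratic profile with $U\neq0$, both inequalities hold strictly, for all compatible $\mathcal F$ and $\omega$.
\end{theorem}

\begin{proof}
By Theorem \ref{T2}, the final entropies are $\mathcal S^*$ and $\mathcal S_L^*$, and the initial ones do not exceed them. The formula for $\Delta\mathcal S$ follows from Eq.~\eqref{S}. All its terms are nonnegative, so the equality case follows from that of Theorem \ref{T1}. The last statement follows from Eqs.~\eqref{contr}--\eqref{limit}.
\end{proof}

For a non-quadratic profile, the flatness of the end point is a hypothesis of the theorem; it is the expected outcome of a condensation onto a lower dimensional brane \cite{Sen,KMM}. Both entropies are additive for product states. The theorem therefore also applies when a set of directions condenses to a flat brane and is not coupled to the remaining directions.

The assumption on the final state cannot be dropped. Take $F=0$, so that an eigenvalue $u$ of $U$ contributes the singular values $|n-u|/(n+u)$. By Eq.~\eqref{Sq}, this eigenvalue lowers $\mathcal S$ below $\mathcal S^*$ by
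\begin{equation}
\mathcal D(u)=2\beta\sum_{n\ge1}n\gamma_n\left[\frac1{e^{4\epsilon n}-1}-\frac{(n-u)^2}{e^{4\epsilon n}(n+u)^2-(n-u)^2}\right].
\end{equation}
The function $\mathcal D$ is continuous, is positive for $0<u<\infty$, and vanishes at $u=0$ and as $u\to\infty$. Now let $p=2$ and
\[
U=\begin{pmatrix}u&\sqrt{uu'}\\ \sqrt{uu'}&u'\end{pmatrix},\qquad u,u'>0 .
\]
The eigenvalues of this matrix are $0$ and $u+u'$. Send $U_{22}$ to infinity with the other entries fixed. By Eq.~\eqref{partial}, we are left with a D1-brane whose tachyon coefficient is $u$. Hence
\begin{equation}
\Delta\mathcal S=\mathcal D(u+u')-\mathcal D(u),
\end{equation}
which is negative for large $u'$. By continuity it remains negative for nearby positive definite matrices $U$. The same argument applies to $\mathcal S_L$.

Thus, at every temperature, there are condensations along one direction which lower the entropy. There are also ones which raise it, for instance $U={\rm diag}(0,u')$. No criterion involving only the thermal factors, such as that of Ref.~\cite{D}, can therefore decide the second law for normalized states.

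The function $\mathcal D$ also shows that the entropy is not monotonic in $\lambda$. It equals $\mathcal S^*$ at both ends of the flow, and is smaller in between. Theorem \ref{T3} compares any point of the flow with its end point, and so differs in nature from the $g$-theorem \cite{FK}.

\section{Conclusions}
\label{500}

We have shown that level matching and open string unitarity bound the occupation of each closed string oscillator by the Planck distribution. No assumption on the form of the boundary interaction is needed. We verified the hypotheses for arbitrary stable tachyon profiles and gauge potentials with a cutoff, and the bound survives in every continuum limit. Under the corresponding hypotheses, worldsheet fermions obey the Fermi-Dirac bound.

As a result, flat branes maximize both the TFD entropy and the von Neumann entropy of the left-movers. The second law therefore holds, at all temperatures, for every condensation of a unitary brane which ends on a flat brane.

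For the dressed-dynamical brane with a quadratic tachyon we obtained finite, explicit expressions for both entropies. They increase strictly between any nonzero profile and its complete condensate. They can decrease when the condensation leaves a tachyon behind.

We have not classified all the boundary states which attain the bound. It also remains open whether the R\'enyi entropies of the left-movers are maximal on flat branes.

\end{document}
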